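\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbf R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ES}{\mathbf S}

\title[Equilibration in the thermodynamic limit]
{Convergence to equilibrium of chemical reaction-diffusion systems in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complex balanced mass action reaction-diffusion systems in a cube of side $L$, with independent bounded random initial values in the unit cells. The reaction orders, the diffusion coefficients and the size of the data are arbitrary. We prove that, with overwhelming probability, all renormalised solutions approach the positive equilibrium in a time which does not depend on $L$. Finitely many boundary equilibria are allowed, subject to a generic rank condition and a condition on the support of the initial law. For these networks this is a Global Attractor theorem in infinite volume.

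In dimensions $n\le3$ we also determine the exact relaxation law. For $1\ll t\ll L^2$, the relative entropy per unit volume is asymptotic to $\kappa t^{-n/2}$, with an explicit constant $\kappa$. The main new ingredient is an iteration over length scales, which shows that a large droplet of the positive equilibrium cannot be absorbed by such a boundary equilibrium.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main results}

The entropy method gives exponential convergence to equilibrium for large classes of chemical reaction-diffusion systems. In the presence of a conservation law, however, the rate in a vessel of diameter $L$ is at most of order $L^{-2}$. Such estimates say nothing until molecules have had time to diffuse across the vessel, and they become void as $L\to\infty$. This paper describes what happens before that time.

\medskip
Consider substances $S_1,\dots,S_N$ and finitely many reactions $y_r\to y_r'$ with rate constants $k_r>0$, where $y_r,y_r'\in(\{0\}\cup[1,\infty))^N$. In $\Omega_L=(0,L)^n$, $L\in\mathbb N$, the concentrations solve
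\begin{equation}\label{sys}
\partial_tc-\mathbb D\Delta c=\RR(c):=\sum_rk_rc^{y_r}(y_r'-y_r),\qquad c(\cdot,0)=c_0,
\end{equation}
with homogeneous Neumann conditions and $\mathbb D=\operatorname{diag}(d_1,\dots,d_N)$, $d_i>0$. The conservation laws are given by a matrix $\Q\in\R^{m\times N}$ whose rows form a basis of $\{y_r'-y_r\}_r^\perp$.

A state $c\in\R^N_+$ is a \emph{complex balanced equilibrium} if
$\sum_{r:\,y_r=y}k_rc^{y_r}=\sum_{r:\,y_r'=y}k_rc^{y_r}$ for every complex $y$. It is a \emph{boundary equilibrium} if in addition some component vanishes. We always assume that a positive complex balanced equilibrium exists. Then there is exactly one, $c_\infty$, for each mass vector $M=\Q c_\infty\in\Q\R^N_{>0}$, see \cite{HJ}.

If the two halves of the vessel carry different masses, equilibration does take a time of order $L^2$. We therefore consider statistically homogeneous mixtures. Let $\nu$ be a probability measure with compact support $K\subset\R_+^N$, let $(\omega_z)_{z\in\mathbb Z^n}$ be independent with law $\nu$, and put
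\begin{equation}\label{data}
c_0(x)=\omega_z\qquad\text{for }x\in z+[0,1)^n.
\end{equation}
We assume that $M:=\Q\,\E\omega_0$ belongs to $\Q\R^N_{>0}$, and $c_\infty$ denotes the corresponding equilibrium. The relative entropy per unit volume is
\[
E(t)=\frac1{L^n}\int_{\Omega_L}h(c(x,t))\,dx,\qquad h(c)=h(c|c_\infty),\qquad
h(c|b)=\sum_{i=1}^N\Big(c_i\log\frac{c_i}{b_i}-c_i+b_i\Big).
\]
Renormalised solutions exist globally \cite{Fis15}. Along each of them $E$ is nonincreasing \cite{Fis17}, and we use its right-continuous representative. We assume neither uniqueness nor boundedness of solutions.

Our two hypotheses are void if there is no boundary equilibrium with masses $M$.
\begin{itemize}
\item[(H1)] There are only finitely many boundary equilibria $c_*$ with $\Q c_*=M$. For each of them, the columns of $\Q$ with indices in $\{i:c_{*,i}>0\}$ span $\R^m$.
\item[(H2)] If there is such a $c_*$, then $K$ contains a state $a\in\R^N_{>0}$ whose trajectory under $\dot a=\RR(a)$ converges to $c_\infty$.
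\end{itemize}
The rank condition in (H1) is automatic for $M$ outside finitely many hyperplanes. For integer stoichiometric coefficients, recent preprints establish the Global Attractor Conjecture for the ODE (see \cite{OAI}, the theorem of Shah and Guo in \cite[Theorem 3.24]{LH}, and also \cite{Cra}). Given this result, (H2) only asks that $K$ contain a positive state with masses $M$, which is the case if $K$ is convex and $\E\omega_0\in\R^N_{>0}$. Our proofs do not use these preprints.

\begin{theorem}[Equilibration in a time independent of the volume]\label{main}
Assume {\rm(H1)} and {\rm(H2)}, and let $n\ge1$. For every $\eps>0$ there are $T,\sigma,L_0>0$ with the following property. If $L\ge L_0$, then outside an event of probability at most $e^{-\sigma L^n}$, every renormalised solution of \eqref{sys}--\eqref{data} satisfies
\[
E(t)\le\eps\qquad\text{and}\qquad
\frac1{L^n}\int_{\Omega_L}h(c(t)|c_\infty^L)\,dx\le\eps\,e^{-\sigma(t-T)/L^2}
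\qquad\text{for a.a. }t\ge T.
\]
Here $c_\infty^L$ is the positive equilibrium with the masses $L^{-n}\int_{\Omega_L}\Q c_0\,dx$.
\end{theorem}

For example, the theorem applies to $\nu=(1-\delta)\delta_{c_*}+\delta\,\delta_{c_\infty}$ with any $\delta\in(0,1)$. An arbitrarily sparse random inoculation thus drives the whole vessel away from $c_*$ in bounded time. No linear instability of $c_*$ is required.

\medskip
The closest earlier results are the following.
\begin{itemize}
\item For a fixed vessel and no boundary equilibria, exponential decay was obtained in increasing generality in \cite{DF,MHM,DFT}. Fellner and Tang \cite{FT}, whose paper is our starting point, proved it for all renormalised solutions.
\item With boundary equilibria, the entropy-entropy dissipation inequality fails. Particular networks in a fixed vessel are treated in \cite{DFT,FT,CJPT}, and \cite{FT} gives a criterion which has to be checked along the trajectory.
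\item Gallay and Slijep\v cevi\'c \cite{GS22} obtained volume independent relaxation towards the set of equilibria for $S_1\leftrightharpoons2S_2$ in one dimension. They point out that estimates based on the total entropy necessarily involve the size of the domain. For $n\le2$, their theory \cite{GS15} gives local approach to the set of equilibria for most times, for bounded solutions. It does not select an equilibrium. Self-similar behaviour on $\R^n$ for a single reaction between two species is studied in \cite{MS}.
\item Zel'dovich and Ovchinnikov \cite{ZO} predicted that fluctuations of the conserved densities make reversible reactions relax like $t^{-n/2}$. See \cite{RC} for a field theoretic derivation.
\end{itemize}

Our second result proves such a law for \eqref{sys}, starting far from equilibrium. Let $\Gamma$ be the covariance matrix of $\Q\omega_0$, and define
\[
\mathbb C=\operatorname{diag}(c_\infty),\qquad \mathbb X=\Q\mathbb C\Q^\top,\qquad
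\mathbb A=\Q\mathbb D\mathbb C\Q^\top\mathbb X^{-1},\qquad |v|_*^2=v\cdot\mathbb X^{-1}v .
\]
The effective diffusion matrix $\mathbb A$ is self-adjoint and positive for $|\cdot|_*$. For a nonnegative quantity $Y$ depending on the solution, $\ES Y$ denotes the outer expectation of the supremum of $Y$ over all renormalised solutions with data \eqref{data}.

\begin{theorem}[The exact relaxation law]\label{sharp}
Assume {\rm(H1)} and {\rm(H2)}, and let $n\le3$. There is a constant $C$, independent of $L$, such that
\begin{equation}\label{upper}
\ES E(t)\le C\,t^{-n/2}\qquad\text{for }1\le t\le L^2 .
\end{equation}
Moreover, as $t\to\infty$ and $t/L^2\to0$,
\begin{equation}\label{exact}
\ES\big|t^{n/2}E(t)-\kappa\big|\longrightarrow0,\qquad
\kappa=\frac{\operatorname{tr}\big(\mathbb X^{-1}\mathbb A^{-n/2}\,\Gamma\big)}{2\,(8\pi)^{n/2}} .
\end{equation}
In particular, \eqref{upper} is optimal unless $\Q\omega_0$ is deterministic. For $n\ge4$, \eqref{upper} holds with any $\alpha<2$ in place of $n/2$.
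\end{theorem}

The difficulty in Theorem \ref{main} is that a large vessel is not mixed in bounded time, so that large regions might settle at a boundary equilibrium. We do not bound the concentrations from below. Instead we use that random data contain, at a tiny but positive density, large regions which follow the ODE and turn into droplets of $c_\infty$. Proposition \ref{droplet} shows that such a droplet remains visible at every larger length scale. Once the scale exceeds the distance between droplets, a typical region can no longer rest at a boundary equilibrium.

\begin{remark}[What is not proved]
We do not know how to remove {\rm(H1)}. It fails, for instance, for $S_1+S_3\leftrightharpoons2S_3\leftrightharpoons S_2+S_3$, which has a continuum of boundary equilibria. Some assumption like {\rm(H2)} is necessary, as $\nu=\delta_{c_*}$ shows. The constant $\kappa$ is explicit, but $T$ and $C$ are not.
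\end{remark}

\noindent{\bf Notations:}
\begin{itemize}
\item Constants $C$ depend only on $n$, $\nu$, $\mathbb D$ and the network, unless subscripts indicate more.
\item $P_s=e^{s\Delta}$ is the heat semigroup on $\R^n$, and $\langle f\rangle=L^{-n}\int_{\Omega_L}f\,dx$.
\item $\psi$ is the probability density proportional to $e^{-\sqrt{1+|x|^2}}$. We put $\psi_\ell=\ell^{-n}\psi(\cdot/\ell)$ and $[f]_\ell=\psi_\ell*f$.
\item $\chi:\R\to[0,1]$ is smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.
\item We write $h(c)=\sum_ih_i(c_i)$, and abbreviate $h(c(\cdot,t))$ by $h(t)$, and similarly for other functions of $c$.
\end{itemize}

\noindent{\bf Organisation of the paper:} Theorem \ref{main} is proved in Section \ref{sec2}. Section \ref{sec3} contains the proof of Theorem \ref{sharp} and examples.

\section{Proof of Theorem \ref{main}}\label{sec2}

\subsection{The entropy method in local form}\hfill

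\medskip
\noindent{\bf Renormalised solutions.}
Let $\mathcal X=K^{\mathbb Z^n}$, a compact metrisable space. By a \emph{solution} we mean a function $c:\R^n\times(0,\infty)\to\R_+^N$ such that, for every $T$,
\[
\sup_x\Big(\operatorname*{ess\,sup}_{t<T}\int_{B_1(x)}h(c)+\int_0^T\!\!\int_{B_1(x)}|\nabla\sqrt c|^2\Big)<\infty,
\]
and such that, for every smooth $\xi:\R^N_+\to\R$ with compactly supported gradient,
\begin{equation}\label{ren}
\partial_t\xi(c)=\sum_i\nabla\cdot\big(d_i\partial_i\xi(c)\nabla c_i\big)
-\sum_{i,j}d_i\,\partial_i\partial_j\xi(c)\,\nabla c_i\cdot\nabla c_j+\xi'(c)\cdot\RR(c).
\end{equation}
This is understood in distributions, with initial value $\xi(c_0)$, where $c_0$ is given by \eqref{data} for some $\omega\in\mathcal X$. A renormalised solution in $\Omega_L$ in the sense of \cite{Fis15} becomes a solution after repeated even reflection in the faces. Integer translates of solutions are solutions.

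With $\Psi(x,y)=x\log(x/y)-x+y$, define
\[
D_{\rm r}(c)=\sum_rk_rc_\infty^{y_r}\,\Psi\Big(\frac{c^{y_r}}{c_\infty^{y_r}},\frac{c^{y_r'}}{c_\infty^{y_r'}}\Big)
\ \ge\ \Theta(c):=\sum_rk_rc_\infty^{y_r}\Big[\Big(\frac c{c_\infty}\Big)^{y_r/2}-\Big(\frac c{c_\infty}\Big)^{y_r'/2}\Big]^2,
\]
and $D=4\sum_id_i|\nabla\sqrt{c_i}|^2+D_{\rm r}(c)$. The function $D_{\rm r}$ is lower semicontinuous, and by complex balance it equals $-h'\cdot\RR$ at positive states \cite{DFT}. The points of $\Z=\{\Theta=0\}$ are complex balanced equilibria \cite[Section 2]{FT}. Thus $\Z_M=\Z\cap\{\Q c=M\}$ consists of $c_\infty$ and finitely many boundary equilibria.

The following lemma localises results of Fischer \cite{Fis17}, by his method.

\begin{lemma}\label{local}
Every solution satisfies, in distributions up to the initial time,
\begin{equation}\label{laws}
\partial_th(c)+D\le\Delta\sum_id_ih_i(c_i),\qquad \partial_t\Q c=\Delta\Q\mathbb Dc .
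\end{equation}
\end{lemma}
\begin{proof}
Let $\vartheta_k(s)=\int_0^s\chi(k^{-1}\log s')ds'$ and $c^\delta=c+(\delta,\dots,\delta)$, and take $\xi(c)=\vartheta_k(h(c^\delta))$ in \eqref{ren}. The function $\vartheta_k''$ is supported in $s\ge e^k$ and bounded by $C/(s\log s)$. Hence the term containing it is at most $C\mathbf 1_{\{h(c^\delta)\ge e^k\}}|\nabla\sqrt c|^2$ in modulus. Since $\RR$ is locally Lipschitz,
\[
\xi'(c)\cdot\RR(c)\le-\vartheta_k'(h(c^\delta))D_{\rm r}(c^\delta)+C_k\delta|\log\delta| .
\]
Let $\delta\to0$ and then $k\to\infty$. We use Fatou's lemma for the dissipation. The flux converges by dominated convergence, because $c\in L_{\rm loc}^{1+2/n}$ by the Gagliardo-Nirenberg inequality. This proves the inequality in \eqref{laws}.

For $\mu\in\R^m$, the function $h(c)+\mu\cdot\Q c$ differs by a constant from the relative entropy with respect to $c_\infty e^{-\Q^\top\mu}$. The same proof applies to it, with the same $D$. As $\mu$ is arbitrary, the conservation laws follow.
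\end{proof}

\noindent{\bf Preliminary estimates.}
We have $|\nabla\psi_\ell|\le\psi_\ell/\ell$ and $|\Delta\psi_\ell|\le C\psi_\ell/\ell^2$. For $f\ge0$ and $\ell\le R$,
\begin{equation}\label{weights}
[f]_\ell(x')\le e^{|x-x'|/\ell}[f]_\ell(x),\quad [f]_\ell\le(R/\ell)^n[f]_R,\quad
[f]_R\le C\big[[f]_\ell\big]_R,\quad P_{\ell^2}f\le C[f]_\ell .
\end{equation}
If $R\ge2\ell$, both $[[f]_\ell]_R$ and $[P_{\ell^2}f]_R$ equal $(1+O(\ell/R))[f]_R$. With $p=1+1/n$, we also have
\begin{equation}\label{sob}
[f^{2p}]_\ell\le C\big[f^2+\ell^2|\nabla f|^2\big]_{2\ell}^{\,p},\qquad
[f^2]_\ell\le C\big(P_{\ell^2}f^2+\ell^2[|\nabla f|^2]_\ell\big).
\end{equation}
The first inequality follows by summing Sobolev's inequality over cubes of side $\ell$, using $1<p\le2$. The second follows from Poincar\'e's inequality for the log-concave density $\psi$ and the last bound in \eqref{weights}.

By \eqref{ren} and \eqref{laws}, the weighted averages of $h(c)$, $\Q c$ and $\xi(c)$ have locally bounded variation in time. Their values at a given time are understood as right limits. Gronwall's inequality gives
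\begin{equation}\label{gron}
[h(t)]_\ell+\int_s^t[D]_\ell\le e^{C(t-s)/\ell^2}[h(s)]_\ell\qquad(0\le s\le t).
\end{equation}
As $K$ is bounded and $|c|\le C(1+h(c))$, it follows that for $t\le4\ell^2$,
\begin{equation}\label{apriori}
[h(t)]_\ell+\int_0^t[D]_\ell\le C,\qquad
\big|[\Q c(t)-\Q c_0]_\ell\big|+\big|P_{\ell^2}(\Q c(t)-\Q c_0)\big|\le Ct/\ell^2 .
\end{equation}

The next lemma is a local version of the splitting of the entropy used in \cite{DF,FT}.

\begin{lemma}\label{cell}
Let $s\ge1$. At a given point and time, put $b=P_sc$, $H=P_sh(c)$ and $J=sP_sD$, and suppose that $H\le H_0$. Then
\begin{gather}
P_s|\sqrt c-\sqrt b|^2\le H-h(b)\le CJ,\qquad \Theta(b)\le C_{H_0}J,\label{cell1}\\
\big|H-\tfrac12|\Q b-M|_*^2\big|\le C_0J+C_{H_0}H^{3/2},\label{cell2}
\end{gather}
where $C_0$ does not depend on $H_0$.
\end{lemma}
\begin{proof}
We have $H-h(b)=P_sh(c|b)$ and $h(c|b)\ge|\sqrt c-\sqrt b|^2$. The Gaussian logarithmic Sobolev inequality therefore gives the first claim. Next, $b$ is bounded and $\sqrt\Theta$ is a locally Lipschitz function of $\sqrt c$. Hence $\Theta(b)\le2\Theta(c)+C_{H_0}|\sqrt c-\sqrt b|^2$ for all $c\in\R^N_+$. Averaging proves the second claim.

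For $u=b-c_\infty$, put $u^\perp=u-\mathbb C\Q^\top\mathbb X^{-1}\Q u$. Taylor's formula gives
\[
h(b)=\tfrac12|\Q u|_*^2+\tfrac12u^\perp\cdot\mathbb C^{-1}u^\perp+O(|u|^3).
\]
The brackets in $\Theta(b)$ equal $\frac12(y_r-y_r')\cdot\mathbb C^{-1}u+O(|u|^2)$. These linear forms all vanish precisely when $u^\perp=0$. Consequently
\begin{equation}\label{perp}
|(b-c_\infty)^\perp|\le C\big(\sqrt{\Theta(b)}+h(b)\big)
\end{equation}
near $c_\infty$. It holds on all of $\R_+^N$, because $|u|\le Ch(b)$ away from $c_\infty$. Together with \eqref{cell1}, this proves \eqref{cell2} when $H$ is below a fixed small constant. Otherwise \eqref{cell2} holds for $C_{H_0}$ large.
\end{proof}

\subsection{Droplets are not absorbed by boundary equilibria}

Fix a boundary equilibrium $c_*\in\Z_M$, with support $I=\{i:c_{*,i}>0\}$.

\begin{lemma}\label{structure}
There is $\lambda\in\R^m$ with $c_{*,i}=c_{i,\infty}e^{(\Q^\top\lambda)_i}$ for $i\in I$. All points of $\Z$ close to $c_*$ have support $I$.
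\end{lemma}
\begin{proof}
Let $I'\supset I$ be the support of a point of $\Z$. For each reaction, either both complexes are supported in $I'$ or neither is. Let $V\subset\R^{I'}$ be the orthogonal complement of the reaction vectors of the first kind. The points of $\Z$ with support $I'$ are exactly $(c_{i,\infty}e^{\eta_i})_{i\in I'}$, $\eta\in V$, extended by zero. By Birch's theorem \cite{HJ}, exactly one of them lies in $b+V^\perp$, for each $b\in\R^{I'}_{>0}$.

The space $V$ contains the space $U$ of restrictions to $I'$ of the vectors $\Q^\top\mu$. We claim that $V=U$. This is clear if $I'=\{1,\dots,N\}$. Otherwise, the rank condition lets us perturb $c_*$ to some $b\in\R^{I'}_{>0}$ with masses $M$. If $V\ne U$, moving $b$ in a direction of $U^\perp\setminus V^\perp$ gives infinitely many boundary equilibria with masses $M$. This contradicts (H1).

So the points of $\Z$ with support $I'$ have the form $c_i=c_{i,\infty}e^{(\Q^\top\mu)_i}$, $i\in I'$. The case $I'=I$ gives $\lambda$. For such a point near $c_*$, the rank condition forces $\mu$ to be near $\lambda$. Its components in $I'$ are then bounded below, which is possible only if $I'=I$.
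\end{proof}

We introduce the \emph{signed entropy}
\[
g(c)=h(c)-h(c_*)-\lambda\cdot(\Q c-M)=\sum_ig_i(c_i),
\]
where $g_i(c_i)=h_i(c_i)-h_i(c_{*,i})-(\Q^\top\lambda)_i(c_i-c_{*,i})$. With $\tilde g=\sum_id_ig_i$, Lemma \ref{local} gives
\begin{equation}\label{glaw}
\partial_tg(c)+D\le\Delta\tilde g(c).
\end{equation}
The function $g$ takes negative values arbitrarily close to $c_*$. The point is that it is nonnegative at all \emph{equilibria} close to $c_*$, since $g_i\ge0$ for $i\in I$ and $g_i(0)=0$ for $i\notin I$.

Choose a closed ball $B$ about $c_*$, of radius $\delta$, in which Lemma \ref{structure} applies and which contains no other point of $\Z_M$. Let $\xi_1$ be a smooth cutoff supported in $B$ and equal to $1$ for $|c-c_*|\le\delta/2$. Let $\xi_2$ be a smooth cutoff equal to $1$ near $M$, with support so small that $\Theta(c)>0$ whenever $\delta/2\le|c-c_*|\le\delta$ and $\Q c\in\operatorname{supp}\xi_2$. Put
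\[
\beta(c)=1-\xi_1(c)\,\xi_2(\Q c)\in[0,1].
\]
Then $\beta=0$ near $c_*$ and $\beta=1$ outside $B$. Using $\Q\RR=0$, we have, for some $h_0>0$,
\begin{equation}\label{beta}
|\beta'\cdot\RR|\le C\Theta,\qquad |\nabla\beta(c)|^2\le CD,\qquad h\ge h_0(1-\beta^2).
\end{equation}
Moreover, there are $C_1,C_2$ such that for every $\eta>0$, with a suitable $C_\eta$,
\begin{equation}\label{coerc}
|\tilde g|+\beta^2\le C_1(g+\zeta)\quad\text{on }\R^N_+,\qquad \zeta:=C_2\beta^{2p}+\eta+C_\eta\Theta .
\end{equation}
Outside $B$ this holds because each $g_i$ is bounded below. On $\Z\cap B$ all $g_i$ are nonnegative and $g$ vanishes only at $c_*$, so that $|\tilde g|+\beta^2\le C_1g$ there. Compactness then gives \eqref{coerc} on $B$.

\begin{proposition}\label{droplet}
For every sufficiently large $A$ there are $\theta,\ell_0>0$ with the following property. Let $c$ be a solution, $T\ge0$, $x\in\R^n$, $\rho\ge\ell_0$ and $\ell=2^k\rho$ with $k\in\mathbb N$. Suppose that
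\begin{equation}\label{drop}
[h(T)]_\rho(x)\le\theta,\qquad [g(T)]_R(x)\le\theta\quad\text{for }R=\rho,2\rho,4\rho,\dots,\ell .
\end{equation}
Then, for all $t\in[T,T+\ell^2/A]$,
\[
[\beta^2(t)]_\ell(x)+\int_T^{T+\ell^2/A}[D]_\ell(x)\ \ge\ \theta .
\]
\end{proposition}
\begin{proof}
We use a superlinear iteration in the spirit of De Giorgi, from large scales to small ones. All averages are taken at $x$. For a scale $R$, put
\[
W(t)=[\beta^2(t)]_R,\qquad G(t)=[g(t)]_R,\qquad \mathcal D(t)=\int_T^t[D]_R,\qquad
Z(t)=\max_{[T,t]}W+\mathcal D(t),
\]
and $X_R=Z(T+R^2/A)$. Let $A\ge2$, and consider times in $[T,T+2R^2/A]$.

By \eqref{ren} with $\xi=\beta^2$, \eqref{beta} and Young's inequality, $|W'|\le C[D]_R+CR^{-2}W$. Hence, for any two such times,
\begin{equation}\label{two}
W(t')\le C\big(W(t)+|\mathcal D(t)-\mathcal D(t')|\big).
\end{equation}
By \eqref{glaw} and \eqref{coerc}, $Y=G+\mathcal D$ satisfies $Y'\le CR^{-2}(Y+[\zeta]_R)$. Also $W/C_1+\mathcal D\le Y+[\zeta]_R$. Gronwall's inequality and \eqref{two} give, for almost all $t$,
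\[
Z(t)\le C\Big(G(T)_++[\zeta(t)]_R+R^{-2}\int_T^t[\zeta]_R\Big).
\]
The last term in the bracket is at most $\eta+(2C_2/A+C_\eta R^{-2})Z(t)$. For $A$ large, independently of $\eta$, and $R\ge\ell_0(\eta)$, we can absorb $Z(t)$ and obtain
\begin{equation}\label{Z}
Z(t)\le C\big(G(T)_++\eta+[\beta^{2p}(t)]_R+C_\eta[D(t)]_R\big).
\end{equation}

By the definition of $X_{2R}$, we can choose $t\in(T+R^2/A,\,T+2R^2/A)$ satisfying \eqref{Z} and $R^2[D(t)]_{2R}\le AX_{2R}$. At this time also $[\beta^2(t)]_{2R}\le X_{2R}$. The first inequality in \eqref{sob} now yields
\[
X_R\le C\big([g(T)]_R\big)_++C\eta+C_AX_{2R}^{\,p}+C_{A,\eta}R^{-2}X_{2R}.
\]
Choose $\theta_1\le1/4$ with $C_A\theta_1^{p}\le\theta_1/4$, then $\eta$ and $\theta$ small, and then $\ell_0$ large. Under \eqref{drop}, $X_{2R}\le\theta_1$ then implies $X_R\le\theta_1$ for $R=\rho,2\rho,\dots,\ell/2$.

Thus $X_\ell\le\theta_1$ would give $X_\rho\le1/4$. But \eqref{beta} and \eqref{drop} give $X_\rho\ge[\beta^2(T)]_\rho\ge1-\theta/h_0\ge1/2$ for small $\theta$. Hence $X_\ell>\theta_1$. The claim follows from \eqref{two}, after decreasing $\theta$.
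\end{proof}

\subsection{Random initial data}

To treat all solutions at once, we bound their entropy by functions of the data. For a continuous $F:\mathcal X\to[0,\infty)$, put $\hat F(x)=F(\tau_z\omega)$ for $x\in z+[0,1)^n$, where $(\tau_z\omega)_{z'}=\omega_{z+z'}$. We call $F$ a \emph{majorant} at $(T,\ell)$ if every solution, for every $\omega\in\mathcal X$, satisfies
\[
[h(T)]_\ell\le\hat F\qquad\text{on }\R^n .
\]
Constant majorants exist by \eqref{apriori}. We define
\[
\ee=\inf\{\E F:\ F\text{ is a majorant at some }(T,\ell)\}.
\]
In the following facts, $o(1)$ refers to $R\to\infty$ and is uniform in $x$, $\omega$ and the solution.
\begin{itemize}
\item[(a)] If $F$ is a majorant at $(T,\ell)$ and $T'\ge T$, then \eqref{gron} gives
\begin{equation}\label{maj}
[h(T')]_R+\int_T^{T'}[D]_R\le[\hat F]_R+o(1).
\end{equation}
\item[(b)] If $[h(T)]_R\le[\hat F]_R+o(1)$ and $\eps>0$, then $\omega\mapsto[\hat F]_R(0)+\eps$ is a majorant at $(T,R)$ for all large $R$. Its expectation is $\E F+\eps$, and it equals $F+\eps$ at constant configurations.
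\item[(c)] The minimum of two majorants at the same $(T,\ell)$ is a majorant. By uniform continuity, every majorant is a uniform limit of \emph{local} ones, which depend on finitely many coordinates.
\end{itemize}

\begin{lemma}\label{ode}
Let $a$ be as in {\rm(H2)}, and let $\mathbf a\in\mathcal X$ be the constant configuration with value $a$. For every $\eps>0$ there is a majorant with $F(\mathbf a)<\eps$.
\end{lemma}
\begin{proof}
We use the adjusted relative entropy of \cite{Fis17}. Let $a(t)$ be the ODE trajectory, fix a large $T$, and consider $t\le T+1$. Put $\mu_i(t)=\log(a_i(t)/c_{i,\infty})$, $\varphi_i(c)=c_i\,\chi(k^{-1}\log\sum_jc_j)$ and
\[
H(c,t)=h(c)-\sum_i\mu_i(t)\varphi_i(c)+\sum_i(a_i(t)-c_{i,\infty}).
\]
Then $H=h(c|a(t))$ where $\sum_jc_j\le e^k$. If $k$ is large, depending on $T$, then $h(c|a(t))\le4H$ everywhere.

We compute $\partial_tH$ from \eqref{laws} and \eqref{ren}. Since $|\varphi_i''|\le C/(k|c|)$, the Hessian terms are absorbed by the gradient part of $D$ for large $k$. The terms without gradients are
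\[
-D_{\rm r}(c)-\sum_i\mu_i\varphi_i'(c)\cdot\RR(c)-\sum_i\dot\mu_i\varphi_i(c)+\sum_i\dot a_i .
\]
This expression is bounded above. Near $c=a(t)$ it equals
\[
\log(c/a)\cdot\RR(c)-(c/a-1)\cdot\RR(a)=O(|c-a|^2).
\]
It is therefore at most $C_TH$, and
\[
\frac d{dt}[H]_\ell\le C_T\big([H]_\ell+\ell^{-2}[h]_\ell+\ell^{-1}[|\nabla\sqrt c|]_\ell\big).
\]
Also $h(c)\le h(c|a(T))+C|a(T)-c_\infty|(1+|c|)$. For $\ell^2\ge T+1$, Gronwall's inequality and \eqref{apriori} show that
\[
F(\omega)=C_T\big([h(c_0|a(0))]_\ell(0)+\ell^{-1}\big)+C|a(T)-c_\infty|
\]
is a majorant. It remains to take first $T$ and then $\ell$ large.
\end{proof}

\begin{proposition}\label{zero}
Under {\rm(H1)} and {\rm(H2)}, $\ee=0$.
\end{proposition}
\begin{proof}
Suppose that $\ee>0$. Call $c_*\in\Z_M$ \emph{high} if $h(c_*)\ge\ee$. High points are boundary equilibria. As $\Z_M$ is finite, there is $\gamma>0$ such that $h\le\ee-2\gamma$ at all its other points, including $c_\infty$.

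Choose $r_0>0$ such that, within distance $2r_0$ of each $c_*\in\Z_M$, we have $h\le h(c_*)+\gamma/2$ and, if $c_*$ is high, its cutoff $\beta$ vanishes. By \eqref{apriori} there is $H_0$ with $P_{\ell^2}h(t)\le H_0$ for $t\le4\ell^2$. By compactness, there is $\eta_1>0$ such that
\begin{equation}\label{near}
h(b)\le H_0,\quad \Theta(b)\le\eta_1,\quad |\Q b-M|\le\eta_1
\qquad\Longrightarrow\qquad \operatorname{dist}(b,\Z_M)<r_0 .
\end{equation}
Fix $A\ge2$ so large that Proposition \ref{droplet} applies to all high points and $2C/A\le\eta_1/2$, with $C$ from \eqref{apriori}. Let $\theta,\ell_0$ be common constants for the high points. Finally let $\eps>0$ be small.

\medskip
\emph{Step 1: seeds.} If there are no high points, all conditions on $\mathbf a$ and on seeds in this step are omitted. By (a)--(c) and Lemma \ref{ode}, there is a local majorant $F$, at some time $T$, with
\[
\E F\le\ee+\eps,\qquad F(\mathbf a)<\eps .
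\]
Given $\rho$, call $z\in\mathbb Z^n$ an \emph{$\ell$-seed} if, for all $R\in\{\rho,2\rho,4\rho,\dots\}$ with $R\le\ell$,
\begin{equation}\label{seed}
[\hat F]_\rho(z)<3\eps,\qquad [\hat F]_R(z)<\ee+3\eps,\qquad \big|[\Q c_0]_R(z)-M\big|<3\eps .
\end{equation}
Let $\rho\ge\ell_0$ be large. By \eqref{maj} and \eqref{apriori}, at an $\ell$-seed we have $[h(T)]_\rho\le4\eps$ and, for every high point, $[g(T)]_R\le4(1+|\lambda|)\eps$. So \eqref{drop} holds there.

We claim that $0$ is an $\infty$-seed with positive probability if $\rho$ is large. Note that $\Q a=M$. Choose a neighbourhood $U$ of $a$ such that $|\Q b-M|<\eps$ on $U$, and $F<\eps$ whenever all its arguments lie in $U$. Choose $\Lambda>1$ with $\max F\int_{|y|>\Lambda-1}\psi\le\eps/2$. Condition on the event that $\omega_z\in U$ for all $|z|\le\Lambda\rho$, which has positive probability. The coordinates remain independent.

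Apart from a shell of bounded thickness, of $\psi_R$-mass $O(1/R)$, the conditional expectation of $\hat F(y)$ is at most $\eps$ inside the ball of radius $\Lambda\rho$ and at most $\ee+\eps$ outside. For large $\rho$, the conditional expectations of the three averages in \eqref{seed} thus satisfy \eqref{seed} with $2\eps$ in place of $3\eps$. The conditional variances at scale $R$ are $O(R^{-n})$. By Chebyshev's inequality, summed over $R$, the conditional probability that \eqref{seed} fails for some $R$ is $O(\rho^{-n})$. This proves the claim, and we fix $\rho$.

By the ergodic theorem, we can choose $\ell=2^k\rho$ with $\ell^2\ge AT$ such that the event
\[
\mathcal G=\big\{\text{there is an $\ell$-seed in }B_{\ell}(0),\ \text{ and }\ |P_{\ell^2}\Q c_0-M|<\eps\text{ on }[0,1]^n\big\}
\]
has probability greater than $1-\eps$. This event is open in $\mathcal X$. Hence there is a continuous $\phi:\mathcal X\to[0,1]$ with $\phi=1$ outside $\mathcal G$ and $\E\phi\le\eps$.

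\medskip
\emph{Step 2: regions with little dissipation have low entropy.} Put $T'=T+\ell^2/A\le2\ell^2/A$. We claim that every solution satisfies, for every $x$ and almost all $t\in(T,T')$,
\begin{equation}\label{gain}
P_{\ell^2}h(t)\le\ee-\gamma+C_*\Big(\hat\phi+\ell^2[D(t)]_\ell+\int_T^{T'}[D]_\ell\Big),
\end{equation}
with $C_*$ independent of $\eps$. The left side is at most $H_0$. So it suffices to consider points $(x,t)$ where the bracket is less than a small constant $\eta_0<1$, independent of $\eps$.

At such a point the shifted configuration lies in $\mathcal G$. Put $b=P_{\ell^2}c(x,t)$. Then \eqref{apriori} gives $|\Q b-M|\le\eps+\eta_1/2$, and \eqref{cell1} gives $\Theta(b)\le C\eta_0$. By \eqref{near}, $|b-c_*|<r_0$ for some $c_*\in\Z_M$.

Suppose that $c_*$ is high. Since $\beta$ vanishes within distance $r_0$ of $b$, \eqref{cell1} gives $P_{\ell^2}\beta^2\le C\eta_0$ at $(x,t)$. Then \eqref{sob} gives $[\beta^2(t)]_\ell(x)\le C\eta_0$. There is an $\ell$-seed $z$ with $|z-x|\le\ell+\sqrt n$, and by \eqref{weights},
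\[
[\beta^2(t)]_\ell(z)+\int_T^{T'}[D]_\ell(z)\le C\eta_0 .
\]
For small $\eta_0$ this contradicts Proposition \ref{droplet}. So $c_*$ is not high, and $P_{\ell^2}h(t)\le h(b)+C\eta_0\le\ee-\gamma$. This proves \eqref{gain}.

\medskip
\emph{Step 3: a better majorant.} Average \eqref{gain} over $t\in(T,T')$, apply $[\,\cdot\,]_R$, and use \eqref{gron} on the left. After multiplying $C_*$ by $1+A$, we obtain, as $R\to\infty$,
\[
[h(T')]_R\le\ee-\gamma+C_*\Big([\hat\phi]_R+\int_T^{T'}[D]_R\Big)+o(1).
\]
Adding $C_*$ times \eqref{maj} removes the dissipation:
\[
(1+C_*)[h(T')]_R\le\ee-\gamma+C_*[\hat\phi+\hat F]_R+o(1).
\]
By (b), $(1+C_*)\ee\le\ee-\gamma+C_*(\ee+2\eps)$, that is, $\gamma\le2C_*\eps$. This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend the data and the solutions from $\Omega_L$ by reflection. Given $\eps'>0$, Proposition \ref{zero} provides a local majorant $F$, at some $(T,\ell)$, with $\E F\le\eps'$. We evaluate $\hat F$ on the reflected configuration.

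Let $1\le R\le L$. We have $\E\hat F(y)=\E F$ except within a bounded distance of the reflecting hyperplanes. This exceptional set has mass $O(1/R)$ for every translate of $\psi_R$. Changing one variable $\omega_z$ changes $[\hat F]_R(x)$ by at most some $a_z$, where $a_z\le C_FR^{-n}$ and $\sum_za_z\le C_F$. McDiarmid's inequality \cite{McD} bounds the probability of exceeding the mean by $s$ by $\exp(-2s^2/\sum a_z^2)$. Hence there are $R_0,\sigma>0$, depending on $\eps'$, such that
\begin{equation}\label{conc}
\mathbb P\big([\hat F]_R(x)>2\eps'\big)\le e^{-\sigma R^n}\qquad\text{for }R_0\le R\le L,\ x\in\R^n .
\end{equation}
Convolution preserves the mean of a reflected function. Thus $E(T)=\langle[h(T)]_\ell\rangle\le\langle\hat F\rangle\le C[\hat F]_L(0)$. Taking $\eps'=\eps/(2C)$ proves the first claim.

For the second we may assume that $\eps$ is small. Since $h(\langle c\rangle)\le E\le\eps$, the equilibrium $c_\infty^L$ exists. As $\log(c_\infty^L/c_\infty)$ lies in the range of $\Q^\top$, we have
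\[
0\le E^L:=\langle h(c|c^L_\infty)\rangle=E-h(c_\infty^L)\le\eps\qquad\text{for }t\ge T.
\]
In particular $c_\infty^L$ is close to $c_\infty$. Repeat the proof of \eqref{cell2} with $\langle\cdot\rangle$, $L^2$, $c_\infty^L$ in place of $P_s$, $s$, $c_\infty$, using the logarithmic Sobolev inequality on the cube. The mass term vanishes, and we get $E^L\le CL^2\langle D\rangle+C(E^L)^{3/2}$. The last term can be absorbed. Since $\frac d{dt}E^L\le-\langle D\rangle$, the claim follows after decreasing $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{sharp} and applications}\label{sec3}

\subsection{Proof of Theorem \ref{sharp}}

All functions are extended from $\Omega_L$ by reflection. We write $\|f\|^2=\langle|f|^2\rangle$, using $|\cdot|_*$ for functions with values in $\R^m$. We shall compare
\[
v(t)=\Q c(t)-M\qquad\text{with}\qquad V(t)=e^{t\mathbb A\Delta}(\Q c_0-M).
\]
For $0<\delta\le1$, let $\kappa_\delta$ be the constant in \eqref{exact} with $\mathbb A+\delta$ in place of $\mathbb A$.

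\begin{lemma}\label{linear}
For $1\le t\le2L^2$ we have $\E\|P_{\delta t}V(t)\|^2\le Ct^{-n/2}$. If $t\to\infty$ and $t/L^2\to0$, then $\frac12t^{n/2}\|P_{\delta t}V(t)\|^2\to\kappa_\delta$ in $L^2(\mathbb P)$.
\end{lemma}
\begin{proof}
Expansion in the orthonormal cosine basis of $L^2(\Omega_L)$ gives
\[
\E\|P_{\delta t}V(t)\|^2=L^{-n}\sum_{j\in\mathbb N_0^n}w_j
\operatorname{tr}\Big(\mathbb X^{-1}e^{-2t(\mathbb A+\delta)|\pi j/L|^2}\,\Gamma\Big).
\]
Here $w_j$ is the squared norm of the projection of the $j$-th basis function onto the functions which are constant on unit cells. By Poincar\'e's inequality, $1-C|j/L|^2\le w_j\le1$. Comparison with the Gaussian integral gives the upper bound and the convergence of the expectation.

Finally, $\|P_{\delta t}V(t)\|^2$ is a quadratic form in independent, centred and bounded vectors. Its variance is therefore at most a constant times the squared Hilbert-Schmidt norm of the form. This is at most $CL^{-2n}\sum_je^{-t|j/L|^2/C}\le CL^{-n}t^{-n/2}=o(t^{-n})$.
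\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\alpha=n/2$ if $n\le3$, and let $0<\alpha<2$ otherwise. For $t_k=2^k\le L^2$, put
\[
e_k=[h(t_k)]_{\sqrt{t_k}},\qquad B_k=1+\max_{j\le k}\,t_j^\alpha\,\ES E(t_j).
\]
Then $e_k\le C$ and $\langle e_k\rangle=E(t_k)$. Also $\int_{t_k}^\infty\langle D\rangle\le E(t_k)$. Below, $o(1)$ tends to zero as $k\to\infty$, uniformly in $L$, for fixed $\delta$.

\medskip
\emph{Step 1: higher powers of the entropy are negligible.} Take $F$ as in \eqref{conc}. By \eqref{gron} and \eqref{weights}, $e_k\le C[\hat F]_{\sqrt{t_k}}$ for large $k$, with $C$ independent of $\eps'$. Therefore
\[
\ES\langle e_k^{3/2}\rangle\le C\sqrt{\eps'}\,\ES E(t_k)+C\exp(-\sigma t_k^{n/2}).
\]
Since $\eps'$ is arbitrary and $e_k$ is bounded,
\begin{equation}\label{high}
\ES\langle e_k^{3/2}\rangle+\ES\|e_k\|^2=o(1)\,B_kt_k^{-\alpha}.
\end{equation}

\medskip
\emph{Step 2: linearisation of the conservation laws.} By \eqref{laws} and \eqref{perp},
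\[
\partial_tv=\Delta(\mathbb Av+f),\qquad f=\Q\mathbb D(c-c_\infty)^\perp,\qquad |f|\le C\big(\sqrt D+h(c)\big).
\]
Let $t\in[t_k,2t_k]$ and $0\le s\le t$. The kernel of $\Delta P_{\delta t}e^{(t-s)\mathbb A\Delta}$ is bounded by $C_\delta t_k^{-1}\psi_{\sqrt{t_k}}$. For $s\in[t_j,2t_j]$ and $j\le k$, \eqref{weights} and \eqref{gron} give $\|[h(s)]_{\sqrt{t_k}}\|\le C\|e_j\|$. We split Duhamel's formula into dyadic intervals, and use \eqref{apriori} on $[0,1]$. This gives
\[
\Lambda_k:=\sup_{t_k\le t\le2t_k}\|P_{\delta t}(v-V)(t)\|
\le\frac{C_\delta}{t_k}\Big(1+\sum_{j=0}^k\big(\sqrt{t_jE(t_j)}+t_j\|e_j\|\big)\Big).
\]
By \eqref{high}, the $j$-th summand $Y_j$ satisfies $(\ES Y_j^2)^{1/2}\le\eps_j\sqrt{B_k}\,t_j^{1-\alpha/2}$, where $\eps_j\to0$. Since $\alpha<2$, Minkowski's inequality yields
\begin{equation}\label{lin}
\ES\Lambda_k^2=o(1)\,B_kt_k^{-\alpha}.
\end{equation}

\medskip
\emph{Step 3: the upper bound.} Let $t\in[t_k,2t_k]$ and $\delta t_k\ge1$. Then $P_{\delta t}h(t)\le C_\delta e_k$. We apply \eqref{cell2} with $s=\delta t$ and average in space and time:
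\begin{equation}\label{block}
\frac1{t_k}\int_{t_k}^{2t_k}\Big|E(t)-\tfrac12\|P_{\delta t}v(t)\|^2\Big|\,dt
\le2C_0\delta\,E(t_k)+C_\delta\langle e_k^{3/2}\rangle .
\end{equation}
As $E$ is nonincreasing, Lemma \ref{linear}, \eqref{high} and \eqref{lin} imply
\[
t_{k+1}^\alpha\,\ES E(t_{k+1})\le C+\big(8C_0\delta+o(1)\big)B_k .
\]
Choose $\delta$ with $8C_0\delta\le1/4$. Then $B_{k+1}\le\max\{B_k,\,C+B_k/2\}$ for $k\ge k_0$, with $k_0$ independent of $L$. Since $E\le C$, the $B_k$ are bounded uniformly in $k$ and $L$. This proves \eqref{upper} and the claim for $n\ge4$.

\medskip
\emph{Step 4: the constant.} Let $n\le3$, and let $\delta$ be arbitrary again. The $B_k$ are now known to be bounded. So \eqref{high}, \eqref{lin}, \eqref{block} and Lemma \ref{linear} give
\[
\limsup\ \ES\,\frac1{t_k}\int_{t_k}^{2t_k}\big|s^{n/2}E(s)-\kappa\big|\,ds\le C\delta+|\kappa_\delta-\kappa|
\]
as $t_k\to\infty$ and $t_k/L^2\to0$. The left side does not depend on $\delta$, and hence vanishes. Consequently $\mathcal I(t)=t^{-1}\int_{t/2}^{2t}|s^{n/2}E(s)-\kappa|\,ds$ satisfies $\ES\,\mathcal I(t)\to0$ in the regime of \eqref{exact}.

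For $0<\eta<1/2$, the value $E(t)$ lies between the averages of $E$ over $[t,(1+\eta)t]$ and $[(1-\eta)t,t]$. Thus
\[
|t^{n/2}E(t)-\kappa|\le C\eta+C\mathcal I(t)/\eta .
\]
Since $\eta$ is arbitrary, \eqref{exact} follows.
\end{proof}

\subsection{Applications}\hfill

\medskip
\noindent{\bf Networks without boundary equilibria.} Both theorems hold for every law $\nu$ as in \eqref{data}. This covers the networks of the main theorem of \cite{FT}, such as the reversible enzyme reaction $S_1+S_2\leftrightharpoons S_3\leftrightharpoons S_1+S_4$.

\medskip
\noindent{\bf A single reversible reaction.} Let the orders be arbitrary, and allow species to occur on both sides, as in $S_1+2S_2\leftrightharpoons3S_2$. The nonnegative states with masses $M$ form a segment or a half-line, so at most two of them lie on the boundary. Hence (H1) holds for $M$ outside finitely many hyperplanes. The ODE is scalar on this set and its vector field points towards $c_\infty$. So (H2) holds as soon as $K$ contains a positive state with masses $M$.

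\medskip
\noindent{\bf A cyclic network.} For $q\ge1$, the network
\[
S_1\longrightarrow qS_2+S_3\longrightarrow(q+1)S_2\longrightarrow S_1
\]
has $\Q=(q+1,1,1)$, and its only boundary equilibrium with mass $M>0$ is $(0,0,M)$. Thus (H1) holds. In a fixed vessel, convergence was proved in \cite[Section 3]{FT} for solutions obtained from a particular approximation, assuming a positive lower bound on the initial value of $c_2$. For constant data, that result shows that all positive ODE trajectories converge to the positive equilibrium.

Theorems \ref{main} and \ref{sharp} therefore apply to all renormalised solutions whenever $K$ contains a positive state of mass $M$. The species $S_2$ may be absent from most of the vessel initially. Here $\mathbb X$ and $\mathbb A$ are the numbers
\[
\mathbb X=(q+1)^2c_{1,\infty}+c_{2,\infty}+c_{3,\infty},\qquad
\mathbb A=\frac{(q+1)^2d_1c_{1,\infty}+d_2c_{2,\infty}+d_3c_{3,\infty}}{\mathbb X},
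\]
and for $n\le3$ the constant in \eqref{exact} is
\[
\kappa=\frac{\operatorname{Var}(\Q\omega_0)}{2\,\mathbb X\,(8\pi\mathbb A)^{n/2}} .
\]

\end{document}
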